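\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\U}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\numberwithin{equation}{section}

\title[Hartogs' phenomenon over solvable Lie groups]{Hartogs' phenomenon for left invariant systems over solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hypoelliptic, horizontally elliptic, left invariant system over a simply connected solvable Lie group has Hartogs' extension property if and only if its complex characteristic variety has codimension at least two. This decides the question for all homogeneous hypoelliptic left invariant systems over all stratified groups. The proof rests on an approximation theorem of Malgrange type, valid for every left invariant system. We also construct a square hypoelliptic system over the Heisenberg group whose solutions on the connected complement of a compact set always extend.
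\end{abstract}
\maketitle

\section{Introduction}

Holomorphic functions of at least two variables extend across compact sets with connected complement. Ehrenpreis \cite{E} found that the reason is algebraic. For systems with constant coefficients, compact singularities are removable when the complex characteristic variety has codimension at least two (cf. \cite{Pa1}). This criterion applies to the Cauchy-Fueter operator in several quaternionic variables \cite{CSSS}. Kawai \cite{Ka} and Palamodov \cite{Pa2} proved extension theorems in the same spirit for systems with analytic coefficients, notably elliptic ones.

Tangential systems are not elliptic, and their models are left invariant systems over nilpotent groups. Here the criterion can fail, as CR functions on the Heisenberg group show, and positive results have been obtained for particular systems. CR functions on $1$-concave manifolds were treated by integral formulae \cite{He,LL}. Shi and Wang \cite{SW} proved Hartogs' phenomenon for $k$-CF functions, $k\ge2$, over the right quaternionic Heisenberg group of dimension at least $19$, by an $L^2$ estimate. Wang \cite{W} proved an extension theorem over right-type groups of step two, under a moment condition. In this paper we show that the criterion of Ehrenpreis is valid over nilpotent, and even solvable, groups once ellipticity is replaced by its natural weak forms.

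Throughout, $G$ is a connected and simply connected solvable Lie group of dimension $N\geq2$, with Lie algebra $\g$. Denote by $\U$ the algebra of left invariant differential operators with complex coefficients, and let $P$ be an $s\times r$ matrix over $\U$. The rows in $\U^{1\times s}P$ are the differential consequences of the system $Pu=0$. The \emph{characteristic variety} $V(P)\subset\g_\C^*$ is the set of complex covectors at which the principal symbols of these rows have a common nonzero null vector.

We call $P$ \emph{hypoelliptic} if a distribution $u$ is smooth on each open set where $Pu$ is. We call $P$ \emph{horizontally elliptic} if there is a subspace $\h\subset\g$, generating $\g$ as a Lie algebra, on which all real covectors in $V(P)$ vanish. The case $\h=\g$ is ellipticity. We say that $P$ has \emph{Hartogs' property} if, for each open $\Omega\subset G$ and each compact $K\subset\Omega$ with $\Omega\setminus K$ connected, every smooth solution of $Pu=0$ on $\Omega\setminus K$ extends to a smooth solution on $\Omega$.

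\begin{thm}\label{main}
Let $P$ be hypoelliptic and horizontally elliptic. Then $P$ has Hartogs' property if and only if $\codim V(P)\geq2$.
\end{thm}

Suppose that $G$ is stratified, with first layer $\g_1$. We call $P$ \emph{homogeneous} if there are integers $a_i,b_j\geq0$ such that $P_{ij}$ is homogeneous of degree $a_i-b_j$ under the dilations. Then $P_{ij}$ is a noncommutative polynomial of that degree in elements $X$ of $\g_1$. Replacing each $X$ by $\xi(X)$ gives a complex matrix $P(\xi)$ for $\xi\in(\g_1)_\C^*$.

\begin{cor}\label{strat}
A homogeneous hypoelliptic system $P$ over a stratified group has Hartogs' property if and only if $\codim V(P)\geq2$. This is the case whenever $P(\xi)$ is injective outside a subvariety of codimension at least two in $(\g_1)_\C^*$.
\end{cor}

No assumption is made on the step of the group, on the order of $P$, or on analytic hypoellipticity. The extension theorem of \cite{SW} is a special case (cf. Subsection \ref{hom}). Theorem \ref{main} also covers invariant elliptic systems on Riemannian symmetric spaces of noncompact type, since these spaces are solvable groups by the Iwasawa decomposition.

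As usual, extension is deduced from the nonhomogeneous equation with compact support. Since $\U$ is Noetherian, the rows $S$ with $SP=0$ are generated by the rows of an $s_1\times s$ matrix $P_1$, the \emph{compatibility operator} of $P$. Denote by $C_K^\infty$ the Fr\'echet space of smooth functions supported in $K$. We say that $P$ has \emph{closed range} if $P((C_K^\infty)^r)$ is closed for every compact $K$. Hypoelliptic systems have closed range (Lemma \ref{closed}).

\begin{thm}\label{compact}
For an arbitrary matrix $P$ over $\U$, the sequence
\begin{equation}\label{seq}
0\longrightarrow C_0^\infty(G)^r\xrightarrow{\ P\ }C_0^\infty(G)^s\xrightarrow{\ P_1\ }C_0^\infty(G)^{s_1}
\end{equation}
is exact if and only if $\codim V(P)\geq2$ and $P$ has closed range.
\end{thm}

The method of \cite{SW} needs an estimate for the Hodge-Laplacian $PP^*+P_1^*P_1$. We use no estimate at the middle term of (\ref{seq}). We argue by duality, using a semiglobal form of the following theorem. A function on $G$ is called \emph{entire} if it extends holomorphically to the simply connected complexification $G_\C$.

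\begin{thm}\label{approx}
For an arbitrary matrix $P$ over $\U$, the entire solutions of $Pu=0$ are dense in the space of smooth solutions on $G$.
\end{thm}

For constant coefficients this goes back to Malgrange \cite{Ma}. The closest earlier result is that of Baouendi and Rothschild \cite{BR}, who proved local approximation by analytic solutions for a single left invariant operator on any Lie group. We use Gaussian kernels, an idea taken from \cite{BT,BR}, and Riquier's method of majorants \cite{Ri}. The triangular form of the group law makes both arguments global.

The necessity in Theorem \ref{main} cannot be proved by a fundamental solution, since hypoelliptic systems need not have one. We use instead the Cauchy problem on a closed hypersurface without characteristic points, and we show that such a hypersurface always exists. The next theorem shows that one really has to work with domains other than $G$.

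\begin{thm}\label{square}
Over the Heisenberg group $G$ of dimension $5$ there is a hypoelliptic $8\times8$ system $P$, homogeneous of order one, such that $V(P)$ is a hypersurface and the following holds. If $K$ is compact and $G\setminus K$ is connected, every solution of $Pu=0$ on $G\setminus K$ extends to a solution on $G$.
\end{thm}

There is no such system with constant coefficients, because its fundamental solution would not extend. Our example comes from the nonholonomic simple modules of Bernstein and Lunts \cite{BL}.

In Section 2 we introduce coordinates and discuss the characteristic variety and unique continuation. In Section 3 we prove Theorem \ref{approx}. In Section 4 we prove Theorems \ref{compact} and \ref{main}. In Section 5 we construct the square system.

\section{Left invariant systems}

\subsection{Coordinates on solvable groups}
Let $\mathfrak a$ be $\g$ or $\g_\C$. By solvability, it has a basis $X_1,\dots,X_N$ such that $\mathfrak a_k:={\rm span}\{X_{k+1},\dots,X_N\}$ is an ideal of $\mathfrak a_{k-1}$ for each $k$. Then
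\[
(x_1,\dots,x_N)\longmapsto \exp(x_NX_N)\cdots\exp(x_1X_1)
\]
is a global analytic chart of $G$, respectively a global holomorphic chart of $G_\C$ \cite[Section 3.18]{Va}. A real basis identifies $G\subset G_\C$ with $\R^N\subset\C^N$. For $\mathfrak a=\g_\C$, Lie's theorem also provides a basis for which all $\mathfrak a_k$ are ideals of $\mathfrak a$.

\begin{lem}\label{coord}
There are analytic, respectively holomorphic, functions $F_k$ with
\begin{equation}\label{law}
(xy)_k=x_k+F_k(x_1,\dots,x_{k-1};y).
\end{equation}
If all $\mathfrak a_k$ are ideals of $\mathfrak a$, the left invariant vector fields have the form
\begin{equation}\label{tri}
X_j=\sum_{k\geq j}a_{jk}(x_1,\dots,x_{k-1})\,\partial_k,
\end{equation}
where $a_{jk}(0)=\delta_{jk}$ and $a_{jj}$ has no zeros.
\end{lem}
\begin{proof}
Let $A_k$ be the subgroup with Lie algebra $\mathfrak a_k$. Write $x=n\exp(x_kX_k)x'$ and $x'y=n'\exp(F_kX_k)y'$, where $n,n'\in A_k$, and only the first $k-1$ coordinates of $x',y'$ can be nonzero. Since $\exp(x_kX_k)$ normalizes $A_k$, we get $xy\in A_k\exp((x_k+F_k)X_k)y'$. This is (\ref{law}).

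Differentiating in $y$, we see that the coefficient of $\partial_k$ in $X_j$ depends only on $x_1,\dots,x_{k-1}$. If $A_{j-1}$ is normal, then $x\exp(tX_j)\in A_{j-1}x$, so this coefficient vanishes for $k<j$. Finally, the matrix $(a_{jk})$ is invertible everywhere.
\end{proof}

By (\ref{law}), the Lebesgue measure in real coordinates is right invariant. We use it in all integrals over $G$. Hence the formal transpose of $X\in\g$ is $-X$, and the formal transpose $P^t$ of $P$ is an $r\times s$ matrix over $\U$.

\subsection{The characteristic variety}
For the filtration by order, $\gr\U$ is the ring of polynomials on $\g_\C^*$. We write $\sigma(a)$ for the principal symbol of $a\in\U$. The following facts hold for a finitely generated left or right $\U$-module $M$ \cite[Chapter 2]{Bj}.
\begin{enumerate}
\item The support $V(M)$ of $\gr M$ is independent of the good filtration, and $V(M')\subset V(M)$ for each submodule $M'$.
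\item $V(\Ext^j_\U(M,\U))\subset V(M)$ for all $j$.
\item The least $j$ with $\Ext_\U^j(M,\U)\neq0$ equals $\codim V(M)$. Both are $\infty$ if $M=0$.
\end{enumerate}
We have $V(P)=V(M_P)$ for $M_P:=\U^{1\times r}/\U^{1\times s}P$. The right modules $\Ext^0_\U(M_P,\U)$ and $\Ext^1_\U(M_P,\U)$ are the cohomology groups of the sequence of columns
\begin{equation}\label{alg}
0\longrightarrow\U^r\xrightarrow{\ P\ }\U^s\xrightarrow{\ P_1\ }\U^{s_1}.
\end{equation}
Thus \emph{$(\ref{alg})$ is exact if and only if $\codim V(P)\geq2$.}

\begin{lem}\label{factor}
Let $P$ be horizontally elliptic with respect to $\h$, and let $\codim V(P)<2$. Then there are $Q\in\U^s\setminus P\U^r$, $S\in\U^r$ and $a\in\U$ of positive order such that
\[
Qa=PS,\qquad \sigma(a)(\xi)>0\quad\text{for all real }\xi\text{ with }\xi|_\h\neq0.
\]
\end{lem}
\begin{proof}
Since $V(P)\neq\g_\C^*$, its codimension is one. So some $Q$ represents a nonzero class in $\Ext^1_\U(M_P,\U)$. The set $J=\{a:Qa\in P\U^r\}$ is a proper right ideal, and $V(\U/J)\subset V(P)$ by (1) and (2). Choose finitely many nonzero $a_j\in J$ whose symbols generate $\gr J$. Their orders $m_j$ are positive. Let $m=\max m_j$, and choose $b_j\in\U$ with $\sigma(b_j)(\xi)=\overline{\sigma(a_j)(\xi)}\,|\xi|^{2m-2m_j}$ for real $\xi$. Then $a=\sum a_jb_j\in J$ has the required properties.
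\end{proof}

\subsection{Unique continuation}
The following argument is due to Bony \cite{Bo}.

\begin{lem}\label{ucp}
Let $P$ be horizontally elliptic. A solution $u$ of $Pu=0$ on a connected open set $\Omega$ is zero if it vanishes on a nonempty open subset.
\end{lem}
\begin{proof}
Let $\xi\in\g^*$ be the left translate of an exterior normal to $\supp u$ at a point $x\in\Omega$. Suppose that $\xi\notin V(P)$. Apply (1) to the submodule generated by the $i$-th generator of $M_P$. We find $a_i\in\U$ with $a_iu_i=0$ and $\sigma(a_i)(\xi)\neq0$. By Holmgren's theorem, $u=0$ near $x$, a contradiction.

Thus all exterior normals to $\supp u$ annihilate $\h$. By \cite[Theorem 8.5.11]{Ho2}, $\supp u$ is invariant under the flows in $\Omega$ of the vector fields in $\h$. By Chow's theorem it is empty or equal to $\Omega$.
\end{proof}

\subsection{Homogeneous systems and $k$-CF functions}\label{hom}
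Let us deduce Corollary \ref{strat} from Theorem \ref{main}. Give the $j$-th generator of $M_P$ the degree $b_j$. For this good filtration, the symbol of degree $a_i$ of the $i$-th row of $P$ is the $i$-th row of $P(\xi|_{\g_1})$. Therefore
\begin{equation}\label{incl}
V(P)\subset\{\xi\in\g_\C^*: P(\xi|_{\g_1})\text{ is not injective}\}.
\end{equation}
Suppose that $P(\xi)v=0$ with $v\neq0$ and $0\neq\xi\in\g_1^*$ real. Let $\ell:G\to\R$ be the homomorphism whose differential is $\xi$ on $\g_1$. Then $u_j=v_j\varphi^{(b_j)}\circ\ell$ solves $Pu=0$ for every distribution $\varphi$ on $\R$, so $P$ is not hypoelliptic. Hence a homogeneous hypoelliptic system is horizontally elliptic with $\h=\g_1$. Corollary \ref{strat} follows from Theorem \ref{main} and (\ref{incl}).

For example, consider the tangential $k$-Cauchy-Fueter operator
\[
(\mathscr D_0f)_{AA_2'\cdots A_k'}=\sum_{A_1'=0',1'}Z_A^{A_1'}f_{A_1'\cdots A_k'},\qquad A=0,\dots,2n-1,\quad k\ge1,
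\]
where the $Z_A^{A'}$ form a basis of $(\g_1)_\C$. The matrix $\mathscr D_0(\xi)$ is injective if the $2n\times2$ matrix $(\xi(Z_A^{A'}))$ has rank two, i.e. outside a variety of codimension $2n-1$. So for $n\geq2$, $\mathscr D_0$ has Hartogs' property over every stratified group on which it is hypoelliptic. This includes the right quaternionic Heisenberg group, where $\mathscr D_0^*\mathscr D_0$ is the SubLaplacian \cite[Proposition 2.4]{SW}.

\section{Approximation by entire solutions}

In this section $B$ is an arbitrary $c\times b$ matrix over $\U$, and $\mathcal O$ is the Fr\'echet space of holomorphic functions on $G_\C$.

\subsection{The nonhomogeneous equation over $G_\C$}
\begin{prop}\label{entire}
Let $\mathcal Z$ be the space of $f\in\mathcal O^c$ such that $Sf=0$ for all $S\in\U^{1\times c}$ with $SB=0$.

$(1)$ We have $B\mathcal O^b=\mathcal Z$.

$(2)$ For each compact $L\subset G_\C$ there are a compact $L'\subset G_\C$ and $C>0$ such that, for each $f\in\mathcal Z$, some $u\in\mathcal O^b$ satisfies $Bu=f$ and $\sup_L|u|\leq C\sup_{L'}|f|$.

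$(3)$ If $D\in\U^{1\times b}\setminus\U^{1\times c}B$, there is $u\in\mathcal O^b$ with $Bu=0$ and $Du\not\equiv0$.
\end{prop}
\begin{proof}
We use complex coordinates $z$ in which (\ref{tri}) holds. For multi-indices, write $\alpha\prec\beta$ if $|\alpha|<|\beta|$, or if $|\alpha|=|\beta|$ and $\alpha_m>\beta_m$ at the last place $m$ where they differ. For $1\leq i,l\leq b$, write $(\alpha,i)\prec(\beta,l)$ if $\alpha\prec\beta$, or if $\alpha=\beta$ and $i<l$. This is a well-ordering, compatible with the addition of multi-indices.

\emph{Step 1. A formal solution.} Identify a row $D\in\U^{1\times b}$ with the functional $u\mapsto Du(0)$. Then $\C[[z]]^b$ is the dual vector space of $\U^{1\times b}$. The latter has two bases, $X^\alpha e_i$ and $\varepsilon_{\alpha,i}:u\mapsto\partial^\alpha u_i(0)$, which differ by terms of lower order. The \emph{leading index} of a nonzero row is the largest $(\alpha,i)$ occurring in it, in either basis.

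Let $E$ be the set of leading indices of the nonzero rows in $\mathcal N:=\U^{1\times c}B$. The $\varepsilon_{\alpha,i}$ with $(\alpha,i)\notin E$ span a complement of $\mathcal N$. By Dickson's lemma there is a finite set $\mathcal G\subset\mathcal N$ such that each element of $E$ has the form $(\beta+\gamma,l)$, with $(\beta,l)$ the leading index of a row in $\mathcal G$.

For $f\in\mathcal Z$, the functional $SB\mapsto Sf(0)$ is well defined on $\mathcal N$. Extend it to $\U^{1\times b}$ by prescribing arbitrary values, all but finitely many zero, on the $\varepsilon_{\alpha,i}$ with $(\alpha,i)\notin E$. We obtain a formal power series $u$ with $Bu=f$. If $f=0$ and $D\notin\mathcal N$, we can arrange that $Du(0)\neq0$. So (1) and (3) will follow once $u$ is shown to be entire.

\emph{Step 2. The form of the equations.} Let $g\in\mathcal G$ have leading term $X^\beta e_l$. The series $gu$ is entire, because it has the form $Sf$. Dividing by $\prod_ja_{jj}^{\beta_j}$, we get
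\begin{equation}\label{solved}
\partial^\beta u_l=\sum_{(\alpha,i)\prec(\beta,l)}c_{\alpha,i}(z)\,\partial^\alpha u_i+F(z)
\end{equation}
with entire $c_{\alpha,i}$ and $F$. Indeed, the principal symbol of $X^\gamma$ is $\prod_j(\sum_{k\geq j}a_{jk}\xi_k)^{\gamma_j}$. Each monomial $\xi^\alpha$ in it comes from $\xi^\gamma$ by raising the subscripts of some factors, so $\alpha\preceq\gamma$. This also shows that $c_{\beta,i}$ is constant for $i<l$.

Now let $|\alpha|=|\beta|$, $\alpha\prec\beta$, and let $m$ be the last place where they differ. We claim that
\begin{equation}\label{dep}
c_{\alpha,i}\ \text{depends only on}\ z_1,\dots,z_{m-1}.
\end{equation}
A term $X^\gamma e_i$ of $g$ contributes to $c_{\alpha,i}$ only if $\alpha\preceq\gamma\preceq\beta$. Then $\alpha,\gamma,\beta$ agree at all places after $m$, so no subscript has been raised to a value greater than $m$. The contribution is therefore $\prod_{j>m}a_{jj}^{\beta_j}$ times a polynomial in the $a_{jk}$ with $k\leq m$. The first factor cancels in the division, and (\ref{dep}) follows from (\ref{tri}).

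\emph{Step 3. Convergence.} For $R\in(0,\infty)^N$ put $\|\sum c_\mu z^\mu\|_R=\sum|c_\mu|R^\mu$. We can choose $\kappa\geq1$ and $R$, with all $R_j$ as large as we wish, so that each of the finitely many equations (\ref{solved}) satisfies
\begin{equation}\label{small}
\sum_{(\alpha,i)\prec(\beta,l),\ |\alpha|=|\beta|}\kappa^{i-l}R^{\beta-\alpha}\|c_{\alpha,i}\|_R\leq\frac12.
\end{equation}
To see this, first take $\kappa$ large to make the terms with $\alpha=\beta$ small. Then choose $R_1,R_2,\dots$ in turn. By (\ref{dep}), a term whose last differing place is $m$ is a negative power of $R_m$ times a function of $\kappa,R_1,\dots,R_{m-1}$.

We prove by induction on $(\alpha,i)$ that, for a suitable constant $A$,
\begin{equation}\label{bound}
|\partial^\alpha u_i(0)|\leq A\kappa^i|\alpha|!\,R^{-\alpha}.
\end{equation}
Assume (\ref{bound}) for the indices preceding $(\beta+\gamma,l)\in E$, and put $n=|\beta|+|\gamma|$. For $\mu\leq\gamma$ componentwise we have
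\[
\frac{\gamma!}{(\gamma-\mu)!}\,(|\alpha|+|\gamma|-|\mu|)!\leq(|\alpha|+|\gamma|)!.
\]
So Leibniz' rule gives
\[
|\partial^\gamma(c_{\alpha,i}\partial^\alpha u_i)(0)|\leq A\kappa^i(|\alpha|+|\gamma|)!\,R^{-\alpha-\gamma}\|c_{\alpha,i}\|_R.
\]
Apply $\partial^\gamma$ to (\ref{solved}) and use (\ref{small}). For $n\geq1$ we obtain
\[
|\partial^{\beta+\gamma}u_l(0)|\leq\kappa^l\,n!\,R^{-\beta-\gamma}\Big(\frac A2+\frac{AC_0}n+R^\beta\|F\|_R\Big),
\]
where $C_0$ accounts for the terms with $|\alpha|<|\beta|$ and is independent of $A$ and $\gamma$. The bracket is at most $A$ if $n\geq4C_0$ and $A\geq4R^\beta\|F\|_R$ for each equation. Enlarge $A$ so that (\ref{bound}) holds for $|\alpha|\leq4C_0$ and for the prescribed values. This completes the induction.

By (\ref{bound}), $u$ converges where $\sum|z_j|/R_j<1$. Hence $u$ is entire. Finally, (2) is the open mapping theorem for the surjection $B:\mathcal O^b\to\mathcal Z$ of Fr\'echet spaces.
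\end{proof}

\subsection{Proof of the approximation theorem}
Theorem \ref{approx} follows from the next proposition by exhausting $G$ with compact sets.

\begin{prop}\label{semi}
For each compact $K\subset G$ there is a relatively compact open set $W\supset K$ with the following property. If $h$ is a distribution solution of $Bh=0$ on $W$, there are entire solutions $h_\tau$ which converge to $h$ near $K$ in the sense of distributions as $\tau\to\infty$. If $h$ is smooth, they converge near $K$ in $C^\infty$.
\end{prop}
\begin{proof}
Let $L$ be a compact neighborhood of $K$ in $G_\C$, and take $L'$ from Proposition \ref{entire}. We now use the coordinates given by a real basis. Choose $\rho_1,\rho_2,\dots$ in turn, so large that $|y_k|<\rho_k$ on $K$ and
\[
|F_k(y_1,\dots,y_{k-1};z^{-1})|\leq\frac{\rho_k}{10N}\qquad\text{if }z\in L'\text{ and }|y_j|\leq2\rho_j\text{ for }j<k.
\]
Put
\[
W_0=\{y\in G:|y_k|<\rho_k\text{ for all }k\},\qquad W=\{y\in G:|y_k|<2\rho_k\text{ for all }k\},
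\]
and $q(x)=\sum x_k^2/\rho_k^2$. Let $y\in W\setminus W_0$ and $z\in L'$. By (\ref{law}), $(yz^{-1})_k/\rho_k=\eta_k+\theta_k$ with $\eta\in\R^N$, $|\eta|\geq1$ and $|\theta|\leq\frac1{10}$. Therefore
\begin{equation}\label{phase}
{\rm Re}\,q(yz^{-1})\geq|\eta|^2-2|\eta||\theta|-|\theta|^2\geq\tfrac12.
\end{equation}

For a compactly supported distribution $\psi$, define the entire function
\[
\psi_\tau(z)=c_\tau\int_Ge^{-\tau q(yz^{-1})}\psi(y)\,dy,\qquad c_\tau^{-1}=\int_{\R^N}e^{-\tau q(x)}dx.
\]
For $z\in G$, right invariance of the measure gives $\psi_\tau(z)=c_\tau\int e^{-\tau q(x)}\psi(xz)\,dx$. This is an average of left translates of $\psi$. Hence $B\psi_\tau=(B\psi)_\tau$, and $\psi_\tau\to\psi$ on $G$ in distributions, and in $C^\infty$ if $\psi$ is smooth.

Take $\psi=\chi h$, where $\chi\in C_0^\infty(W)$ equals $1$ near $\overline{W_0}$. Then $B\psi$ is compactly supported in $W\setminus\overline{W_0}$. By (\ref{phase}), $\sup_{L'}|B\psi_\tau|=O(\tau^me^{-\tau/2})$ for some $m$. Proposition \ref{entire} (2) gives entire $g_\tau$ with $Bg_\tau=B\psi_\tau$ and $\sup_L|g_\tau|\to0$. Set $h_\tau=\psi_\tau-g_\tau$.
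\end{proof}

\begin{rem}\label{poly}
{\rm For a homogeneous system over a stratified group, an entire solution is the sum of its weighted homogeneous parts, and these are again solutions. So the polynomial solutions are already dense.}
\end{rem}

\section{Hartogs' phenomenon}

\subsection{The nonhomogeneous equation with compact support}
\begin{lem}\label{closed}
A hypoelliptic system has closed range.
\end{lem}
\begin{proof}
Consider the $u\in L^2$ supported in $K$ with $Pu$ smooth. They form a Fr\'echet space for the norms $\|u\|_{L^2}+\|Pu\|_{C^k}$. By hypoellipticity this space is $(C_K^\infty)^r$, and the two topologies agree by the open mapping theorem.

Let $Pu_\nu\to f$ in $C^\infty$. We may take $u_\nu$ to be $L^2$-orthogonal to the kernel of $P$ in $(C_K^\infty)^r$. If $\|u_\nu\|_{L^2}$ is bounded, then $u_\nu$ is bounded in $C^\infty$, and a subsequence converges to a solution of $Pu=f$. Otherwise a subsequence of $u_\nu/\|u_\nu\|_{L^2}$ converges to a unit vector which lies in the kernel and is orthogonal to it. This is impossible.
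\end{proof}

\begin{prop}\label{moment}
Let $P$ have closed range and $f\in C_0^\infty(G)^s$. Then $f\in P(C_0^\infty(G)^r)$ if and only if $\int f\cdot h=0$ for all entire solutions of $P^th=0$.
\end{prop}
\begin{proof}
Necessity follows by integration by parts. Conversely, take $W$ from Proposition \ref{semi} for $B=P^t$ and $K=\supp f$. Suppose that $f$ is not in the closed subspace $P((C^\infty_{\overline W})^r)$. By the Hahn-Banach theorem, some distribution $h$ annihilates this subspace but not $f$. Then $P^th=0$ on $W$, and so $\langle h,f\rangle=\lim\int f\cdot h_\tau=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Assume that $\codim V(P)\geq2$ and that $P$ has closed range. Transposing the exact sequence (\ref{alg}), we see that $P^t$ has no compatibility conditions, and that $P^t$ is a compatibility operator of $P_1^t$. By Proposition \ref{entire} (1),
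\[
\mathcal O^{s_1}\xrightarrow{\ P_1^t\ }\mathcal O^s\xrightarrow{\ P^t\ }\mathcal O^r\longrightarrow0
\]
is exact. If $v$ has compact support and $Pv=0$, then $v$ annihilates $P^t\mathcal O^s=\mathcal O^r$, so $v=0$. If $f\in C_0^\infty(G)^s$ and $P_1f=0$, then $f$ annihilates $P_1^t\mathcal O^{s_1}$, which is the space of entire solutions of $P^th=0$. So (\ref{seq}) is exact by Proposition \ref{moment}.

Conversely, let (\ref{seq}) be exact, and let $\varphi$ range over $C_0^\infty(G)$. If $S\in\U^r$ and $PS=0$, then $S\varphi=0$ for all $\varphi$, so $S=0$. If $Q\in\U^s$ and $P_1Q=0$, then $Q\varphi\in P(C_0^\infty(G)^r)$ for all $\varphi$. Hence $P^th=0$ implies $Q^th=0$, and Proposition \ref{entire} (3) gives $Q\in P\U^r$. Thus (\ref{alg}) is exact, i.e. $\codim V(P)\geq2$.

Finally, let $K$ be compact, and let $K_\nu\supset K$ be an exhaustion of $G$ by compact sets. The Fr\'echet space $Z=\{f\in(C_K^\infty)^s:P_1f=0\}$ is the union of the images of the Fr\'echet spaces $E_\nu=\{v\in(C_{K_\nu}^\infty)^r:\supp Pv\subset K\}$. By Baire's theorem and the open mapping theorem, $P:E_\nu\to Z$ is an isomorphism for some $\nu$. It maps the closed subspace $(C_K^\infty)^r$ onto a closed subspace.
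\end{proof}

\subsection{Proof of the sufficiency in Theorem \ref{main}}\label{suff}
Let $Pu=0$ on $\Omega\setminus K$, where $K\neq\emptyset$. Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$, and extend $(1-\chi)u$ by zero over $K$. Then $f=P((1-\chi)u)$ is supported in $\supp\chi$, and $P_1f=0$. By Lemma \ref{closed} and Theorem \ref{compact}, $f=Pv$ with $v\in C_0^\infty(G)^r$. So $\widetilde u=(1-\chi)u-v$ is a solution on $\Omega$.

By Lemma \ref{ucp}, $v$ vanishes on the unbounded component of $G\setminus\supp\chi$. This component meets $\Omega$, because its boundary is a nonempty subset of $\supp\chi$. Thus $\widetilde u=u$ on a nonempty open subset of $\Omega\setminus K$. By Lemma \ref{ucp} again, $\widetilde u=u$ on $\Omega\setminus K$. \qed

\begin{rem}
{\rm Hypoellipticity was used only through the closed range property. It cannot be omitted. In the notation of Section 5, the CR system $\overline Z_1u=\overline Z_2u=0$ is horizontally elliptic and has a characteristic variety of codimension two, but the solution $1/\overline w$ has an isolated pole. Simple connectedness cannot be omitted either, as the function $1/z$ on the product of $\C$ and an elliptic curve shows.}
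\end{rem}

\subsection{A domain without characteristic points}
On Heisenberg groups, suitable tori are known to have no characteristic points (cf. e.g. \cite{BGM}). For a general group we take a tube around a closed horizontal curve. Its shape is given by a weighted controllability Gramian, a standard device in linear control theory.

\begin{lem}\label{tube}
Let $\h$ generate $\g$. There is a relatively compact domain $D\subset G$ with connected real analytic boundary $\Sigma$ such that no tangent space of $\Sigma$ contains the left translate of $\h$.
\end{lem}
\begin{proof}
If $\h=\g$, take a ball. Otherwise $N\geq3$. Let $Y_1,\dots,Y_d$ be a basis of $\h$. A \emph{horizontal curve} with control $c\in L^1([0,T],\h)$ is a solution of $\dot\gamma=\gamma\cdot c$. For a fixed initial point, the map $c\mapsto\gamma(T)$ is $C^1$, with differential
\[
c'\longmapsto\Big(\int_0^T\Ad(\gamma(t))c'(t)\,dt\Big)\cdot\gamma(T).
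\]
This is onto exactly when the spaces $\Ad(\gamma(t))\h$ span $\g$. We then call $\gamma$ \emph{regular}. A \emph{broken line} is a horizontal curve with piecewise constant nonzero control.

\emph{Step 1. A simple closed regular broken line.} Choose a smooth function $\ell$ with $Y_i\ell(e)=1$ for all $i$. Consider the broken lines starting at $e$, with controls in $\{Y_1,\dots,Y_d\}$ and total time less than a small $\delta$. The function $\ell$ increases strictly along them, so they are simple. Choose a nonconstant one, $\gamma_0$, for which the span $E$ of the $\Ad(\gamma_0(t))\h$ has the largest dimension. If $g$ is its endpoint, maximality gives
\[
\Ad\big(g\exp(t_1Y_{i_1})\cdots\exp(t_kY_{i_k})\big)\h\subset E
\]
for all small $t_j\geq0$. Differentiating at $0$, we see that $\Ad(g^{-1})E$ contains all iterated brackets of $\h$. So $E=\g$, and $\gamma_0$ is regular.

Prolong $\gamma_0$ at both ends by short arcs with control $Y_1$. The complement of $\gamma_0$ is connected, so by Chow's theorem the new endpoints can be joined by a broken line in this complement. We get a broken line from $g$ to $e$ which meets $\gamma_0$ only at its ends. Its image is a finite graph, since its arcs are analytic. Deleting loops and adjoining $\gamma_0$, we obtain a simple closed regular broken line.

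\emph{Step 2. Smoothing.} Extend its control $c$ periodically. Choose smooth periodic controls $w_1,\dots,w_N$ on whose span the differential above is bijective. Let $c_\epsilon$ be a mollification of $c$. By the implicit function theorem there are $\alpha_j(\epsilon)\to0$ such that the curve $\gamma$ with control $c_\epsilon+\sum\alpha_j(\epsilon)w_j$ is closed. It tends uniformly to the broken line, so it is regular for small $\epsilon$.

Two consecutive values of $c$ are never negative multiples of each other, because the broken line is simple. So each time has a neighborhood, independent of small $\epsilon$, on which some smooth function has positive derivative along $\gamma$. Together with uniform convergence, this shows that $\gamma$ is a smooth embedded circle for small $\epsilon$. Fix such a $\gamma$, and write its control as $c(t)=\sum c_i(t)Y_i$.

\emph{Step 3. The tube.} Take tubular coordinates $(t,y)\in(\R/T\mathbb Z)\times\R^{N-1}$ with $\gamma(t)=(t,0)$. The horizontal vector field $Y_0=\sum c_i(t)Y_i$ equals $\partial_t$ along $\gamma$. Thus
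\begin{align*}
Y_0&=(1+O(|y|))\partial_t+(A(t)y+O(|y|^2))\cdot\partial_y,\\
Y_i&=O(1)\partial_t+(b_i(t)+O(|y|))\cdot\partial_y,\qquad 1\leq i\leq d,
\end{align*}
with periodic $A$ and $b_i$. Let $\Phi(t,s)$ be the propagator of $\dot y=Ay$ from time $s$ to time $t$. For large $\lambda>0$, the symmetric matrix
\[
\Gamma(t)=\int_t^\infty e^{-\lambda(s-t)}\sum_i\Phi(t,s)b_i(s)b_i(s)^\top\Phi(t,s)^\top ds
\]
is well defined and periodic. It satisfies
\begin{equation}\label{gram}
\dot\Gamma=\lambda\Gamma+A\Gamma+\Gamma A^\top-\sum_ib_ib_i^\top.
\end{equation}

We claim that $\Gamma$ is positive definite. If $\eta^\top\Gamma(t_0)\eta=0$, the covectors $p(s)=(\Phi(t_0,s)^\top\eta)\cdot dy$ at $\gamma(s)$, $s\geq t_0$, annihilate all $Y_i$. They are transported by the flow of $Y_0$. So for $X\in\g$,
\[
\frac d{ds}\,p(X)=p([Y_0,X])=p([c(s),X])-\sum_i(Xc_i)\,p(Y_i)=p([c(s),X]).
\]
This says that $p(s)\circ\Ad(\gamma(s))^{-1}\in\g^*$ is constant. It annihilates every $\Ad(\gamma(s))\h$, so it is zero by regularity. Hence $\eta=0$.

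Put $\rho=y^\top\Gamma(t)^{-1}y$. By (\ref{gram}),
\[
Y_0\rho=-\lambda\rho+\sum_i(b_i^\top\Gamma^{-1}y)^2+O(|y|^3),\qquad Y_i\rho=2b_i^\top\Gamma^{-1}y+O(|y|^2).
\]
Therefore
\[
Y_0\rho-\frac14\sum_{i=1}^d(Y_i\rho)^2=-\lambda\rho+O(|y|^3)<0
\]
for small $y\neq0$. Since $Y_0$ is a combination of $Y_1,\dots,Y_d$, the functions $Y_1\rho,\dots,Y_d\rho$ have no common zero on $\{\rho=\epsilon\}$ for small $\epsilon>0$. This hypersurface is diffeomorphic to $S^1\times S^{N-2}$, so it is connected. To make it analytic, replace $\rho$ on $\{\rho\leq2\epsilon\}$ by a $C^1$-close polynomial in the coordinates of $G$.
\end{proof}

\subsection{Proof of the necessity in Theorem \ref{main}}
Suppose that $\codim V(P)<2$. Take $Q,S,a$ from Lemma \ref{factor}, and let $m$ be the order of $a$. By Proposition \ref{entire} (3) there is an entire $h$ with $P^th=0$ and $\phi:=Q^th\not\equiv0$. We have $a^t\phi=S^tP^th=0$.

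Take $D$ and $\Sigma$ from Lemma \ref{tube}, with an analytic defining function $\varrho$ near $\Sigma$. Then $\sigma(a)(d\varrho)>0$ on $\Sigma$, so $\Sigma$ is noncharacteristic for $a$ and $a^t$. The Cauchy data of the analytic function $\phi$ on $\Sigma$ cannot all vanish. Hence $\phi=\varrho^j\phi_0$ near $\Sigma$, where $0\leq j\leq m-1$, $\phi_0$ is analytic and $\phi_0|_\Sigma\not\equiv0$. By the Cauchy-Kovalevskaya theorem, there is an analytic function $\psi$ on a connected open neighborhood $\omega$ of $\Sigma$ with
\[
a\psi=0,\qquad\psi=\varrho^{m-1-j}\,\overline{\phi_0}+O(\varrho^m).
\]
Then $u=S\psi$ satisfies $Pu=Qa\psi=0$ on $\omega$. Put $\Omega=D\cup\omega$ and $K=D\setminus\omega$. Then $K$ is compact and $\Omega\setminus K=\omega$ is connected.

Assume that $u$ extends to a solution $\widetilde u$ on $\Omega$. Choose $\widetilde\psi\in C^\infty(\Omega)$ equal to $\psi$ near $\Omega\setminus D$. Both $S\widetilde\psi-\widetilde u$ and $a\widetilde\psi$ have compact support in $D$. Hence
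\[
0=\int_Dh\cdot P(S\widetilde\psi-\widetilde u)=\int_Dh\cdot Qa\widetilde\psi=\int_D\phi\,a\widetilde\psi.
\]
Since $a^t\phi=0$, Green's formula turns the last integral into an integral over $\Sigma$. Each boundary term contains at most $m-1$ normal derivatives, distributed between $\phi$ and $\psi$. The only term that survives has $j$ of them on $\phi$ and $m-1-j$ on $\psi$. It comes from the part $\sigma(a)(d\varrho)\partial_\varrho^m$ of $a$. So, for a positive measure $d\mu$ on $\Sigma$,
\[
\int_D\phi\,a\widetilde\psi=\pm\,j!\,(m-1-j)!\int_\Sigma\sigma(a)(d\varrho)\,|\phi_0|^2\,d\mu\neq0.
\]
This contradiction shows that $P$ does not have Hartogs' property. The proof of Theorem \ref{main} is complete. \qed

\section{A square system over the Heisenberg group}

In this section $G=\C^2\times\R$ is the Heisenberg group, with left invariant vector fields
\[
Z_j=\partial_{z_j}-\tfrac i2\overline z_j\partial_t,\qquad\overline Z_j=\partial_{\overline z_j}+\tfrac i2z_j\partial_t,\qquad j=1,2.
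\]
Put $w=it-|z|^2/2$. Let $\mathcal W$ be the Weyl algebra generated by $z_j$ and $\partial_j=\partial_{z_j}$, filtered by the total degree in these four generators. For $D\in\U$ and holomorphic $v(z)$ we have
\begin{equation}\label{rep}
D(e^wv)=e^w\pi(D)v,
\end{equation}
where $\pi:\U\to\mathcal W$ is the homomorphism with $\pi(Z_j)=\partial_j$, $\pi(\overline Z_j)=-z_j$ and $\pi(\partial_t)=i$.

\subsection{The choice of the system}
Let $\mathcal B$ be the vector space of $8\times8$ matrices with entries in the complex span of $Z_1,Z_2,\overline Z_1,\overline Z_2$. For $B\in\mathcal B$, the symbol $\beta$ of $\pi(B)$ is a matrix of linear forms on the symplectic space $\C^4$. Every such matrix occurs.

\begin{lem}\label{simple}
For $B$ in a dense subset of $\mathcal B$, we have $\det\beta\neq0$, and the module $\mathcal M=\mathcal W^{1\times8}/\mathcal W^{1\times8}\pi(B)$ is simple.
\end{lem}
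\begin{proof}
Bernstein and Lunts \cite{BL} proved that, for quartic forms $F$ on $\C^4$ outside a countable union of proper algebraic subsets, $\{F=0\}$ contains no conic Lagrangian subvariety. A general quartic form in four variables is the Pfaffian of an $8\times8$ skew matrix of linear forms \cite[Proposition 7.6]{Be}. So for some $B$, the set $\{\det\beta=0\}$ contains no Lagrangian cone.

The effective $1$-cycles of a given degree in $\mathbb P^3$ whose cones are Lagrangian form a closed subvariety of the projective Chow variety. Hence the $B$ for which $\det\beta$ vanishes on such a cycle form an algebraic subset of $\mathcal B$, which is proper by the above. Also, $\det\beta$ is irreducible for general $B$ by Bertini's theorem. By Baire's theorem, for a dense set of $B$ the form $\det\beta$ is irreducible and vanishes on no Lagrangian cone.

For these $B$ we argue as in \cite{BL}. Since $\det\beta\neq0$, we have $\gr\mathcal M={\rm coker}\,\beta$. This module has projective dimension one. So its only associated prime is $(\det\beta)$, and its length at this prime is one. If $\mathcal M'\subset\mathcal M$ is a nonzero submodule, the support of $\gr(\mathcal M/\mathcal M')$ is therefore a cone of dimension at most two. It is involutive \cite{Ga}, so it is Lagrangian unless it is empty. Thus $\mathcal M'=\mathcal M$.
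\end{proof}

Let $B_0\in\mathcal B$ be block diagonal with four copies of
\[
b=\begin{pmatrix}Z_1&\overline Z_2\\ Z_2&-\overline Z_1\end{pmatrix},\qquad\text{so that}\qquad\pi(b)=\begin{pmatrix}\partial_1&-z_2\\ \partial_2&z_1\end{pmatrix}.
\]
The operator $b^t$ is the analogue on $G$ of the tangential $1$-Cauchy-Fueter operator. Since $[Z_1,\overline Z_1]=[Z_2,\overline Z_2]$, integration by parts gives
\[
\|b^t\varphi\|^2=\frac12\sum_j\big(\|Z_j\varphi\|^2+\|\overline Z_j\varphi\|^2\big),\qquad\varphi\in C_0^\infty(G)^2.
\]
So for $B$ near $B_0$, the norm $\|B^t\varphi\|$ still controls all horizontal first derivatives of $\varphi$. The first order system $B^t$ then satisfies a subelliptic estimate and is hypoelliptic \cite{Ho1,KN}.

Let $\mathcal F$ be the Fock space of holomorphic functions on $\C^2$ which are square integrable for the weight $e^{-|z|^2}$. There $\partial_j^*=z_j$. With $E=\sum z_j\partial_j$ we compute
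\[
\pi(b)\pi(b)^*=(E+1)I,\qquad\pi(b)^*\pi(b)={\rm diag}(E,E+2).
\]
Hence $\pi(B_0):{\rm Dom}(E^{1/2})^8\to\mathcal F^8$ is Fredholm of index $4$. For $B$ near $B_0$ and $\theta<1$ near $1$, replace $\partial_j$ by $\theta\partial_j$ and $z_j$ by $\theta^{-1}z_j$ in $\pi(B)$. The resulting operator also has index $4$, so it has a null vector $v_0\neq0$. Then $v(z)=v_0(\theta z)$ satisfies
\begin{equation}\label{v}
\pi(B)v=0,\qquad|v(z)|\leq Ce^{\theta^2|z|^2/2}.
\end{equation}
The even and odd parts of $v$ also satisfy (\ref{v}). So we may assume $v=\sum_{k\geq0}v_{2k+\epsilon}\neq0$, where $\epsilon\in\{0,1\}$ is fixed and the summands are homogeneous polynomials of the indicated degrees.

Fix such a $B$ for which Lemma \ref{simple} holds, and put $P=B^t$. It is hypoelliptic, hence horizontally elliptic by Subsection \ref{hom}. Since $\det P(\xi)\not\equiv0$, the variety $V(P)$ is the hypersurface $\{\det P(\xi|_{\g_1})=0\}$.

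\subsection{Proof of Theorem \ref{square}}
Define
\[
h_\mu=\mu^{-\epsilon/2}e^{\mu w}v(\sqrt\mu\,z)=e^{\mu w}\sum_k\mu^kv_{2k+\epsilon}(z)=:\sum_k\mu^kp_k.
\]
It is entire in $\mu$, and $p_k$ is a homogeneous polynomial on $G$ of degree $2k+\epsilon$. By (\ref{rep}), (\ref{v}) and dilation, $Bh_\mu=0$ for $\mu>0$. So $Bp_k=0$.

\begin{lem}\label{span}
The polynomials $Rp_k$, where $R$ ranges over the right invariant differential operators, span all polynomial solutions of $Bp=0$.
\end{lem}
\begin{proof}
Their span is graded. The homogeneous polynomials of degree $d$ are dual to the space $\U_d$ of homogeneous operators of degree $d$, through $(D,p)\mapsto Dp(e)$. So it suffices to show that a row $D\in\U_d^{1\times8}$ with $DRp_k(e)=0$ for all $R,k$ lies in $\U^{1\times8}B$.

Since $D$ commutes with $R$, we get $Dp_k=0$ for all $k$. Thus $Dh_1=0$, i.e. $\pi(D)v=0$. The map $\mathcal M\to\mathcal O(\C^2)$ given by $v$ is nonzero, hence injective by Lemma \ref{simple}. So $\pi(D)=S\pi(B)$ for a row $S$ over $\mathcal W$. As $\det\beta\neq0$, the degree of $S$ is at most $d-1$. We may discard the terms of $S$ whose degree has the parity of $d$.

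By the Poincar\'e-Birkhoff-Witt theorem, $\pi$ maps $\U_n$ bijectively onto the span of the monomials $z^\alpha\partial^\gamma$ of degrees $n,n-2,\dots$. Therefore $S=\pi(S')$ with $S'\in\U_{d-1}^{1\times8}$, and $D=S'B$.
\end{proof}

\begin{lem}\label{liou}
If $u\in C^\infty(G)^8$ and $f=Pu$ has compact support, then $\int f\cdot p_k=0$ for all $k$.
\end{lem}
\begin{proof}
For ${\rm Re}\,\zeta>0$ consider the Laplace transform
\[
H_\zeta=\int_0^\infty e^{-\mu\zeta}h_\mu\,d\mu=\sum_k\frac{k!\,v_{2k+\epsilon}(z)}{(\zeta-w)^{k+1}}.
\]
It is a smooth solution of $BH_\zeta=0$ on $G$. By (\ref{v}) and Cauchy's estimate, the part of $v$ of degree $n\geq1$ is bounded by $C(e\theta^2|z|^2/n)^{n/2}$. So the series converges locally uniformly on the open set
\[
|\zeta-w|>\theta^2|z|^2/2,
\]
and is holomorphic in $\zeta$ there. Since $|w|\geq|z|^2/2$, this set contains the region $|\zeta|<(1-\theta^2)|w|$.

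The function $I(\zeta)=\int f\cdot H_\zeta$ is holomorphic on the union of the right half plane and a neighborhood of $\infty$, and it vanishes at $\infty$. Given $\rho>0$, choose $\chi\in C_0^\infty(G)$ equal to $1$ near the compact set $\{(1-\theta^2)|w|\leq\rho\}$. For ${\rm Re}\,\zeta>0$, integration by parts gives
\[
I(\zeta)=\int\big(f-P(\chi u)\big)\cdot H_\zeta.
\]
Here $f-P(\chi u)$ has compact support in $\{(1-\theta^2)|w|>\rho\}$. So the right side is holomorphic for $|\zeta|<\rho$. As $\rho$ is arbitrary, $I$ extends to an entire function, and $I=0$ by Liouville's theorem. The Laplace transform is injective, so $\int f\cdot h_\mu=0$ for all $\mu>0$. Now expand in powers of $\mu$.
\end{proof}

Let $Pu=0$ on $G\setminus K$, and put $f=P((1-\chi)u)$, where $\chi\in C_0^\infty(G)$ equals $1$ near $K$. Apply Lemma \ref{liou} to all right invariant derivatives of $(1-\chi)u$. We find that $f$ annihilates every $Rp_k$. By Lemma \ref{span} and Remark \ref{poly}, $f$ annihilates all entire solutions of $P^th=0$. By Lemma \ref{closed} and Proposition \ref{moment}, $f\in P(C_0^\infty(G)^8)$. The argument of Subsection \ref{suff}, with $\Omega=G$, now gives the extension of $u$. \qed

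\end{document}
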